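\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Territory explored by many evanescent continuous time random walkers:\\
shape, variance, and Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the statistics of the number of distinct sites visited by a large number $N$ of evanescent continuous time random walkers released from one site of a hypercubic lattice of dimension $d\ge2$. Death may be tied to the jumps or independent of them, and the waiting time density is arbitrary as long as it allows short waits. At all times of order $\ln N$ or longer, the mean grows as $(\ln N)^d$ and the variance as $(\ln N)^{d-1}$, both with explicit amplitudes. The distribution approaches a Gaussian at the exact rate $(\ln N)^{-(d-1)/2}$. The territory attains its final shape at an explicit time that does not depend on $d$, unless death is tied to the jumps and the mean waiting time is infinite. The variance and the limit law for a resetting random walker follow as a special case.
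\end{abstract}

\maketitle

\section{Introduction}

The number of distinct sites visited is the standard measure of how well a random walker explores a lattice. For one immortal walker, both its mean \cite{DE,Hughes} and its fluctuations \cite{JP,LeGall} are classical subjects. For $N$ walkers with a common starting point, the mean was found by Larralde \emph{et al.} \cite{Larralde} and refined by Yuste and Acedo \cite{YA}. The distribution has been obtained in one dimension, where the territory is an interval fixed by two extreme values \cite{KMS}. In higher dimensions the territory has holes and a ragged edge, and this method is not available (see the review \cite{MS}).

Many walkers of practical interest, such as radioactive isotopes and signaling molecules, die while they move. Yuste, Abad, and Lindenberg calculated the mean territory of one such evanescent walker in any dimension \cite{YAL}. They then treated an evanescent continuous time random walk (CTRW) in one dimension \cite{AYL}, with death either coupled to the jumps, as in trapping, or uncoupled from them, as in spontaneous decay. For exponential, long-tailed, and ultra-slow waiting times they found the final mean territory and the approach to it. They left open higher dimensions, several walkers, and quantities beyond the mean. Later work on mortal walkers has dealt mainly with first passage and target survival \cite{MR,GR,AYreview}.

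The closest results that we know of concern stochastic resetting, since the excursions of a resetting walker are independent evanescent walks. Biroli, Mori, and Majumdar \cite{BMM} found that the mean number of sites visited in $n$ steps grows as $(\ln n)^d$, with an amplitude that is accurate for weak resetting. They obtained the variance and the distribution for $d=1$. To our knowledge neither is known for $d\ge2$, whether for resetting walkers or for many evanescent ones.

Here we solve this problem for $N\gg1$ evanescent CTRWers in every dimension $d\ge2$, for both couplings and for all times of order $\ln N$ or longer. The walkers fill a convex region of linear size $\ln N$, and the fluctuations come from a layer of finite thickness at its edge. We calculate the variance generated by this layer, Eq.~\eqref{variance}, and prove that the distribution is asymptotically Gaussian, with the exact order of the error, Eq.~\eqref{clt}. For the final territory the variance takes the simple form \eqref{finalvar}, and we obtain three terms of the mean, Eq.~\eqref{finalmean}.

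Section~\ref{Markovian} gives exact formulas for ordinary random walkers. Section~\ref{CTRW} contains the derivation of the shape, the variance, and the distribution for CTRWers. In Sec.~\ref{approach} we examine how the final territory is approached for the two couplings and the three waiting time distributions. Section~\ref{conclusions} collects the results.

\section{Markovian walkers with exponential evanescence}
\label{Markovian}

Consider a nearest neighbor walker on $\mathbb Z^d$ that starts at the origin and survives each step with probability $z\in(0,1)$. Let $P_n(x)$ be the probability that an immortal walker is at $x$ after $n$ steps, and let $\widehat P(x;z)=\sum_nP_n(x)z^n$. Splitting a path at its first visit to $x$ shows that the evanescent walker ever visits $x$ with probability
\be
h_z(x)=\frac{\widehat P(x;z)}{\widehat P(0;z)},\qquad\text{so that}\qquad
\sum_xh_z(x)=\frac1{(1-z)\widehat P(0;z)}.
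\label{h}
\ee
The sum is the mean final territory of one walker \cite{YAL}.

For two different sites $x$ and $y$, let $p_x$ and $p_y$ be the probabilities that the walker first enters the pair at $x$ and at $y$. Then $h_z(x)=p_x+p_yh_z(x-y)$, and likewise with $x$ and $y$ exchanged. Adding the two equations gives the probability $p_x+p_y$ of visiting the pair. The number $S_N^*(\infty)$ of sites ever visited by $N$ independent walkers therefore satisfies, for all $N$ and $d$,
\begin{align}
\langle S_N^*(\infty)\rangle&=\sum_x\left\{1-[1-h_z(x)]^N\right\},\label{exactmean}\\
\Var S_N^*(\infty)&=\sum_{x,y}\left\{\left[1-\frac{h_z(x)+h_z(y)}{1+h_z(x-y)}\right]^N-[1-h_z(x)]^N[1-h_z(y)]^N\right\}.\label{exactvar}
\end{align}
Here and below $S^*_N$ is a random variable, and averages are shown by brackets.

The decay of $h_z$ is governed by the known norm \cite{NS,MichtaSlade}
\be
\nu(r;z)=\max\{k\cdot r:\ zM(k)\le1\},\qquad M(k)=\frac1d\sum_{i=1}^d\cosh k_i .
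\label{nu}
\ee
The Hessian of $\ln M$ is positive definite. Hence for $r\ne0$ the maximizing vector $k$ is unique and smooth in $(r,z)$, and $\nu$ is concave in $\ln(1/z)$. With a Lagrange multiplier $m>0$,
\be
zM(k)=1,\qquad r=m\nabla\ln M(k),\qquad \nabla_r\nu=k,\qquad -z\,\partial_z\nu=m.
\label{lagrange}
\ee

\section{Many CTRWers in $d\ge2$ dimensions with exponential evanescence}
\label{CTRW}

Now let the waiting times between jumps have density $\psi(t)$. For an evanescence parameter $\lambda>0$, the two models of Ref.~\cite{AYL} correspond to
\be
\psi^*(t)=e^{-\lambda}\psi(t)\quad\text{(coupled)},\qquad
\psi^*(t)=e^{-\lambda t}\psi(t)\quad\text{(uncoupled)}.
\ee
In either case the probability density for completing the first $n$ steps $e_1,\dots,e_n$ after waits $t_1,\dots,t_n$ is $\prod_i[\psi^*(t_i)/2d]$. We call this the weight of the path. Denoting Laplace transforms by a tilde, we write
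\be
z_u=\widetilde\psi^*(u),\qquad z=z_0<1,\qquad T_u=-\frac{d\ln z_u}{du},
\ee
where $T_0$ may be infinite. A walker completes at least $n$ steps with probability $z^n$. Its final territory is thus distributed exactly as in Sec.~\ref{Markovian}, with $z=e^{-\lambda}$ (coupled) or $z=\widetilde\psi(\lambda)$ (uncoupled).

Let $S_N^*(t)$ be the number of sites visited up to time $t$ by $N$ independent walkers released at the origin at time zero. We fix $d\ge2$, $\lambda$, and $\psi$, and let $t$ depend on $N$ in any way such that
\be
L\equiv\ln N\to\infty,\qquad t/L\to s\in(0,\infty].
\label{regime}
\ee
The choice $t=\infty$ is allowed. Our only assumption on $\psi$ is that short waits are possible: $\Psi(\epsilon)\equiv\int_0^\epsilon\psi^*(t')dt'>0$ for all $\epsilon>0$. For $t=\infty$ even this is unnecessary, since only $z$ matters. The letters $c$ and $C$ denote positive constants independent of $N$, and $|x|=\sum_i|x_i|$.

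\subsection{Shape of the territory}
\label{shape}

Define
\be
I_s(r)=\max_{u\ge0}\,[\nu(r;z_u)-us],\qquad K_s=\{r\in\mathbb R^d:\ I_s(r)\le1\},\qquad V_s=\mathrm{vol}\,K_s.
\label{I}
\ee
For $s=\infty$ we set $u=0$ and $us=ut=0$, so that $I_\infty(r)=\nu(r;z)$. Bodies like $K_\infty$ also arise as the limit shapes of catalytic branching walks \cite{Bulinskaya}.

We have $\nu(r;z_u)\le|r|\ln(2d/z_u)$, and $z_u\ge e^{-u\epsilon}\Psi(\epsilon)$ for every $\epsilon$. Thus $\nu(r;z_u)=o(u)$ for large $u$, and the maximum is attained. The same bounds show that the maximizing $u$ tends to zero as $s\to\infty$, uniformly for bounded $r$, so $I_s$ decreases to $I_\infty$. For $r\neq0$ the bracket in Eq.~\eqref{I} is strictly concave in $u$, with slope $mT_u-s$. The maximizer $u(r)$ is therefore unique and continuous, and
\be
mT_u\le s,\quad\text{with equality if }u>0.
\label{optimal}
\ee
From now on $k=k(r)$ and $m=m(r)$ are given by Eq.~\eqref{lagrange} with $z_{u(r)}$ in place of $z$. The function $I_s$ is convex, vanishes at the origin, and has the continuous gradient $k(r)\ne0$ elsewhere. On the boundary of the compact convex set $K_s$ we define the measure
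\be
d\Omega(r)=\frac{\text{surface element at }r}{\text{Euclidean length of }k(r)}.
\ee

The boundary $\partial K_s$ contains no line segment. To see this, take $(k,u)$ at the midpoint of such a segment. The affine function $k\cdot r-us\le I_s(r)$ equals $1$ at the midpoint, and hence on the whole segment. So $(k,u)$ is also the maximizer at both ends. By Eq.~\eqref{lagrange} the ends are multiples of one vector, and they have the same value of $k\cdot r$, so they coincide. Consequently each normal direction occurs at just one point, and $k(r)$ is parallel to a lattice vector at only countably many points of $\partial K_s$.

Let $H(E,t)$ be the probability that one walker visits the set $E$ by time $t$. Let $G(x,t)$ be its mean number of visits to $x$ by that time, which is the total weight of the paths with $\sum e_i=x$ and $\sum t_i\le t$. Clearly $H(x,t)\le G(x,t)\le H(x,t)/(1-z)$.

Suppose that $x/L\to r\ne0$. By Eq.~\eqref{lagrange},
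\be
q(e,t')=e^{k\cdot e-ut'}\psi^*(t')/2d
\ee
is a normalized distribution for one step and one wait, with means $r/m$ and $T_u$. The weight of a path is its $q$-probability density times $\exp(-k\cdot\sum e_i+u\sum t_i)$. Summing over first-passage paths gives
\be
H(x,t)\le e^{-k\cdot x+ut}=e^{-LI_s(r)+o(L)}.
\label{upper}
\ee

For the opposite bound let $s<\infty$ and take $\lfloor(1-\delta)mL\rfloor$ steps. By the law of large numbers, with $q$-probability tending to one they end at $(1-\delta)x+o(L)$ at time $(1-\delta)mT_uL+o(L)$. By Eq.~\eqref{optimal} these paths have total weight $e^{-(1-\delta)LI_s(r)+o(L)}$ and leave a time of at least $\delta sL-o(L)$ unused. Complete each of them to $x$ with at most $C\delta L$ prescribed steps, where $C=|r|+1$, and with waits shorter than $\epsilon=s/2C$. This multiplies the weight by at least $[\Psi(\epsilon)/2d]^{C\delta L}$. Letting $\delta\to0$, we obtain
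\be
H(x,t)=e^{-LI_s(r)+o(L)},\qquad G(x,t)=e^{-LI_s(r)+o(L)}.
\label{log}
\ee
The case $s=\infty$ follows from monotonicity in $t$ and $I_s\to I_\infty$. Because the sequence $x$ is arbitrary, Eq.~\eqref{log} is uniform for $x/L$ in compact sets that exclude the origin. The same will hold for the limits in Sec.~\ref{ratios}.

The mean number of walkers that have visited $x$ is
\be
a_x=NH(x,t).
\ee
Convexity gives $I_s\le1-\delta$ on $(1-\delta)K_s$ and $I_s\ge1+\delta$ outside $(1+\delta)K_s$. For small $|x|/L$ we have $a_x\ge N[\Psi(1)/2d]^{|x|}$, and for large $|x|/L$ we can use $a_x\le Nz^{|x|}$. Together with Eq.~\eqref{log}, these bounds show that for each $\delta\in(0,1)$ and large $N$,
\be
a_x\ge N^c\ \ \text{on }(1-\delta)LK_s,\qquad
a_x\le N^{-c}e^{-c|x|}\ \ \text{outside }(1+\delta)LK_s .
\label{bulk}
\ee
A site is visited with probability at most $a_x$ and missed with probability at most $e^{-a_x}$. Summing over sites, we find that with probability tending to one the territory contains every site of $(1-\delta)LK_s$ and none outside $(1+\delta)LK_s$, and that
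\be
\langle S_N^*(t)\rangle\sim V_s\,(\ln N)^d .
\label{mean}
\ee

\subsection{Hitting probabilities of nearby sites}
\label{ratios}

The variance depends on ratios of hitting probabilities, which Eq.~\eqref{log} does not determine. We obtain them by adapting an exchangeability argument of Neveu \cite{Neveu}, which requires no smoothness of $\psi$.

Again let $x/L\to r\ne0$. Divide the weights of the paths counted in $G(x,t)$ by $G(x,t)$, so that they form a probability distribution. Fix a set $W$ of pairs $(e,t')$. By Hoeffding's inequality, the paths whose fraction of pairs in $W$ differs from $q(W)$ by more than $\delta$ have total weight at most
\be
e^{-k\cdot x+ut}\sum_{n\ge|x|}2e^{-2\delta^2n},
\ee
which is $o(G(x,t))$ by Eq.~\eqref{log}. For given $n$ the pairs are exchangeable, so the probability that the first pair lies in $W$ equals the mean of this fraction. It therefore tends to $q(W)$.

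On the other hand, the first pair has density $\psi^*(t')\,G(x-e,t-t')/[2d\,G(x,t)]$, where $G=0$ at negative times. Thus the $\psi^*$-average of $G(x-e,t-t')/G(x,t)$ over any interval of $t'$ converges to that of $e^{k\cdot e-ut'}$. The ratio is monotone in $t'$, so it converges pointwise at every $t'$ for which all intervals $(t'-\delta,t')$ and $(t',t'+\delta)$ have positive $\psi^*$-mass. These points make up the support of $\psi^*$ apart from a countable set, so they have positive Lebesgue measure.

Now consider the pairs $(w,t')\in\mathbb Z^d\times\mathbb R$ for which
\be
\frac{G(x-w,t-t')}{G(x,t)}\to e^{k\cdot w-ut'}
\label{Gratio}
\ee
along every sequence with $(x,t)/L\to(r,s)$. They form an additive group, since a fixed shift of such a sequence is again such a sequence. The group contains $(0,t'-t'')$ for any two of the points just found. By Steinhaus' theorem, the differences of a set of positive measure fill a neighborhood of zero. The group therefore contains $\{0\}\times\mathbb R$, and then every $(e,0)$. So Eq.~\eqref{Gratio} holds for all $w$ and $t'$.

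Let $E$ be a finite set, and let $f_{y,E}(t')$ be the (defective) density of the time of first return to $E$ from $y\in E$. If $E$ is visited by time $t$, exactly one of the visits is not followed by another one by that time. Hence
\be
H(E,t)=\sum_{y\in E}\Big[G(y,t)-\int_0^\infty G(y,t-t')f_{y,E}(t')\,dt'\Big].
\label{lastexit}
\ee
By Eq.~\eqref{Gratio} and dominated convergence,
\be
\frac{H(x+E,t)}{G(x,t)}\to\sum_{y\in E}e^{-k\cdot y}\,[1-\widetilde f_{y,E}(u)].
\ee
The last bracket is the probability of no return to $E$ for the walker of Sec.~\ref{Markovian} with parameter $z_u$. If $0\in E$, Eq.~\eqref{lastexit} applied to that walker reads $1=\sum_{y\in E}\widehat P(y;z_u)[1-\widetilde f_{y,E}(u)]$. For $E=\{0\}$ the bracket is thus $1/\widehat P(0;z_u)$. For $E=\{0,w\}$ with $w\neq0$ the two brackets are equal by symmetry, and each is $1/[\widehat P(0;z_u)+\widehat P(w;z_u)]$. We conclude that, for every fixed $w$,
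\be
\frac{H(x+w,t)}{H(x,t)}\to e^{-k\cdot w},\qquad
\frac{H(\{x,x+w\},t)}{H(x,t)}\to\frac{1+e^{-k\cdot w}}{1+h_{z_u}(w)}.
\label{Hratio}
\ee

\subsection{Sums over the boundary layer}
\label{layer}

We next evaluate sums dominated by the sites where $a_x$ is of order one. Let $\phi(a,r)$ be continuous on $(0,\infty)\times\partial K_s$, with $|\phi|\le C\min(a,1/a)$. Let the numbers $\phi_N(x)$ satisfy $|\phi_N(x)|\le C\min(a_x,1/a_x)$, and suppose that $\phi_N(x)\to\phi(a,r)$ along every subsequence with $a_x\to a$ and $x/L\to r\in\partial K_s$.

By Eq.~\eqref{bulk}, only sites with $x/L$ in an arbitrarily thin shell around $\partial K_s$ contribute to $\sum_x\phi_N(x)$. Using a continuous partition of unity and the lattice symmetries, we may assume that $\phi_N$ vanishes unless $x/L$ lies inside a small box. We choose the box so that $k_d\ge c$ in it, and so that $\partial K_s$ is a graph over the first $d-1$ coordinates, lying strictly between its bottom and top faces. A prime on a vector will denote these $d-1$ coordinates.

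Consider the column of sites in the box with given $x'$, and let $r$ be the boundary point above $r'=x'/L$. By Eq.~\eqref{Hratio}, each move up the column multiplies $a_x$ by a factor that lies between two constants in $(0,1)$. Let $b(x')$ be the value of $\ln a_x$ at the first site with $a_x\le1$. It is bounded, and by Eq.~\eqref{bulk} that site is $Lr+o(L)$. The terms of the column decay geometrically on both sides of this site, so their sum is $g(b(x'),r')+o(1)$, uniformly in $x'$, where
\be
g(b,r')=\sum_{j\in\mathbb Z}\phi(e^{b-jk_d},r).
\ee
This function is continuous. It has period $k_d$ in $b$, and its average over a period is $\bar g(r')=k_d^{-1}\int_0^\infty\phi(a,r)\,da/a$.

The phase $b(x')$ is unknown, but Eq.~\eqref{Hratio} tells us how it changes between columns. For fixed $w'$,
\be
b(x'+w')=b(x')-k'\cdot w'+o(1)\pmod{k_d}.
\ee
The total is unchanged if each column sum is replaced by its average over the shifts $w'\in\{1,\dots,\ell\}^{d-1}$. That average differs from $\bar g(r')$ by at most $\epsilon_\ell(r')+o(1)$, where
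\be
\epsilon_\ell(r')=\max_b\Big|\ell^{1-d}\sum_{w'}g(b-k'\cdot w',r')-\bar g(r')\Big|
\ee
is continuous and bounded uniformly in $\ell$. By Weyl's equidistribution theorem, $\epsilon_\ell(r')\to0$ as $\ell\to\infty$ whenever some ratio $k_i/k_d$ is irrational. We saw in Sec.~\ref{shape} that this fails at only countably many points, which have measure zero because $d\ge2$. Letting first $N\to\infty$ in the Riemann sums over $x'$, and then $\ell\to\infty$, gives the limit $\int\bar g(r')dr'$. Since $dr'/k_d=d\Omega$, we have shown that
\be
\frac1{L^{d-1}}\sum_x\phi_N(x)\to\int_{\partial K_s}d\Omega(r)\int_0^\infty\phi(a,r)\frac{da}a .
\label{sumrule}
\ee
In particular, $\sum_xa_xe^{-ca_x}=O(L^{d-1})$ for every $c>0$.

\subsection{Variance}
\label{var}

It is convenient to replace $N$ by an independent Poisson variable $N'$ of mean $N$. To estimate the error, keep $t$ fixed, take the walkers from one infinite list, and let $N_\pm=N\pm\lceil N^{2/3}\rceil$. Chebyshev's inequality gives $N_-<N'<N_+$ except with probability $O(N^{-1/3})$. The mean $\langle S_n^*\rangle=\sum_x\{1-[1-H(x,t)]^n\}$ is concave in $n$, so
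\be
\langle S^*_{N_+}-S^*_{N_-}\rangle\le\frac{N_+-N_-}{N_-}\langle S^*_{N_-}\rangle=O(N^{-1/3}L^d).
\label{depoisson}
\ee
Thus $S^*_{N'}=S^*_N$ except with probability $O(N^{-1/3}L^d)$. Moreover, $n$ walkers stay in a cube whose half-width is the largest of $n$ geometric variables, so both fourth moments are $O(L^{4d})$. By the Cauchy--Schwarz inequality, $\langle(S^*_{N'}-S^*_N)^2\rangle=O(N^{-c})$. The means, variances, and distribution functions therefore agree up to $O(N^{-c})$, and we may work with $S\equiv S^*_{N'}(t)$.

Let $U_x=1$ if $x$ is unvisited and $U_x=0$ otherwise, and let $a_{xy}=NH(\{x,y\},t)$. As for any Poisson collection of paths (cf.\ random interlacements \cite{Sznitman}),
\be
\mathrm{Cov}(U_x,U_y)=e^{-a_{xy}}-e^{-a_x-a_y}=e^{-a_{xy}}(1-e^{-b_{xy}}).
\ee
Here $b_{xy}=a_x+a_y-a_{xy}$ is the mean number of walkers that visit both sites. Such a walker must survive at least $|x-y|$ further steps after reaching the first of them, so
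\be
b_{xy}\le(a_x+a_y)\,z^{|x-y|}.
\label{both}
\ee
Since $a_{xy}\ge\max(a_x,a_y)$, it follows that
\be
0\le\mathrm{Cov}(U_x,U_y)\le2z^{|x-y|}\left(a_xe^{-a_x}+a_ye^{-a_y}\right).
\ee
Hence $\sum_x\mathrm{Cov}(U_x,U_{x+w})\le Cz^{|w|}L^{d-1}$, and the limit of $L^{1-d}\Var S$ may be taken separately for each $w$.

The numbers $\phi_N(x)=\mathrm{Cov}(U_x,U_{x+w})$ are at most $\min(a_x,e^{-a_x})$, and Eq.~\eqref{Hratio} gives their limit. With $\alpha=1+e^{-k\cdot w}$, the inner integral in Eq.~\eqref{sumrule} is a Frullani integral,
\be
\int_0^\infty\left[e^{-\alpha a/[1+h_{z_u}(w)]}-e^{-\alpha a}\right]\frac{da}a=\ln[1+h_{z_u}(w)].
\ee
The factor $\alpha$, which depends on the orientation of the pair relative to the boundary, has dropped out. Summing over $w$, we arrive at
\be
\Var S_N^*(t)\sim(\ln N)^{d-1}\int_{\partial K_s}B(z_{u(r)})\,d\Omega(r),\qquad
B(z)=\sum_{w\in\mathbb Z^d}\ln\left[1+\frac{\widehat P(w;z)}{\widehat P(0;z)}\right].
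\label{variance}
\ee
The amplitude is finite and positive. The term $w=0$ of $B$ equals $\ln2$ and is the contribution familiar from infinite urn schemes \cite{Karlin}. The other terms arise because one walker can discover several sites.

\subsection{Distribution}
\label{dist}

The sets $R$ of sites visited by the individual walkers form a Poisson process whose intensity $\Lambda$ is $N$ times the distribution of one such set. Adding a set $R$ changes $S$ by $D_RS=\sum_{x\in R}U_x$. The second difference is $D_{R'}D_RS=-\sum_{x\in R\cap R'}U_x$. With $\|\cdot\|_4=\langle(\cdot)^4\rangle^{1/4}$, Minkowski's inequality gives
\be
\|D_RS\|_4\le Y(R),\qquad\|D_{R'}D_RS\|_4\le Y(R\cap R'),\qquad Y(R)\equiv\sum_{x\in R}e^{-a_x/4}.
\label{differences}
\ee

Let $\sigma^2=\Var S$ and $X=(S-\langle S\rangle)/\sigma$. Let $\Delta$ be the supremum distance between the distribution function of $X$ and the standard Gaussian one. We use the second order Poincar\'e inequality of Last, Peccati, and Schulte \cite[Theorem 1.2]{LPS}, which holds for every square-integrable Poisson functional with $\int\langle(D_RS)^2\rangle d\Lambda<\infty$. It bounds $\Delta$ by six integrals of moments of the first and second differences. After applying H\"older's inequality, Eq.~\eqref{differences}, and $Y(R\cap R')\le Y(R)$ to each of them, it reads
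\be
\Delta\le\frac C{\sigma^2}\left[\int(J^2+Y^4)\,d\Lambda\right]^{1/2}+\frac{C\|X\|_4}{\sigma^3}\int Y^3d\Lambda,
\qquad J(R')\equiv\int Y(R)\,Y(R\cap R')\,d\Lambda(R),
\label{LPS}
\ee
with an absolute constant $C$.

Define $Z(R)=\sum_{x\in R}e^{-a_x/8}\ge Y(R)$. By Eq.~\eqref{both},
\be
\int_{R\ni x}Y(R)\,d\Lambda(R)=\sum_yb_{xy}e^{-a_y/4}\le C(1+a_x),
\ee
and hence $J(R')\le C\sum_{x\in R'}(1+a_x)e^{-a_x/4}\le CZ(R')$. It thus suffices to bound the moments of $Z$.

Expand $Z^j$ and single out, in each product, the site that the walker discovered first. If $n_x$ is the number of steps that it takes in its whole life after first reaching $x$, then
\be
Z(R)^j\le j\sum_{x\in R}e^{-a_x/8}(1+n_x)^{j-1}.
\ee
Given the history up to that first visit, $n_x$ is geometric with parameter $z$. Therefore
\be
\int Z^jd\Lambda\le C\sum_xa_xe^{-a_x/8}=O(L^{d-1})=O(\sigma^2),\qquad j=2,3,4,
\label{moments}
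\ee
where the last step uses Eq.~\eqref{variance}.

Finally, the Poincar\'e inequality $\Var F\le\int\langle(D_RF)^2\rangle d\Lambda$ \cite{LPS}, applied to $F=X^2$, gives
\be
\|X\|_4^4-1\le\frac{8\|X\|_4^2}{\sigma^2}\int Y^2d\Lambda+\frac2{\sigma^4}\int Y^4d\Lambda .
\ee
So $\|X\|_4$ stays bounded, and Eqs.~\eqref{LPS} and \eqref{moments} give $\Delta\le C/\sigma$. Conversely, $\Delta\ge c/\sigma$, because the distribution function of $S$ is constant between consecutive integers. Returning to a fixed number of walkers, we have for large $N$
\be
\frac c{(\ln N)^{(d-1)/2}}\le
\sup_y\left|\mathrm{Prob}\left(\frac{S_N^*(t)-\langle S_N^*(t)\rangle}{\sqrt{\Var S_N^*(t)}}\le y\right)-\int_{-\infty}^y\frac{e^{-v^2/2}}{\sqrt{2\pi}}\,dv\right|
\le\frac C{(\ln N)^{(d-1)/2}}.
\label{clt}
\ee

\subsection{Final territory and resetting walkers}
\label{final}

For $s=\infty$ we have $u=0$ and $k\cdot r=1$ on the boundary. The divergence theorem then gives $\int d\Omega=d\,V_\infty$, and Eq.~\eqref{variance} reduces to
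\be
\Var S_N^*(\infty)\sim d\,V_\infty B(z)\,(\ln N)^{d-1}.
\label{finalvar}
\ee

The mean can be calculated to the same order with two classical theorems. We abbreviate $\nu(x;z)$ to $\nu(x)$. The theorem of Ney and Spitzer \cite{NS} (see also \cite[Sec.~25]{Woess}) states that, as $|x|\to\infty$ and uniformly in the direction $r=x/\nu(x)$,
\be
h_z(x)\sim\frac{\chi(r)\,e^{-\nu(x)}}{\nu(x)^{(d-1)/2}},\qquad
\chi(r)=\frac{\left[(2\pi m)^{d-1}\,(v\cdot Q^{-1}v)\det Q\right]^{-1/2}}{\widehat P(0;z)},
\label{OZ}
\ee
where $v$ and $Q$ are the gradient and Hessian of $\ln M$ at $k(r)$. Hlawka's theorem \cite{Hlawka} states that if a convex body $K$ has a smooth boundary of positive curvature, then $\rho K$ contains $\rho^d\,\mathrm{vol}\,K+O(\rho^{d-2+2/(d+1)})$ lattice sites. It applies to $K_\infty$, which is the polar of the smooth, positively curved body $\{zM(k)\le1\}$.

Put $L'=L-\frac{d-1}2\ln L$ and $a'_x=e^{L'-\nu(x)}$. Then $\sum_x(1-e^{-a'_x})$ is the mean number of sites with $\nu(x)\le L'+\xi$, where $\xi$ is a standard Gumbel variable, whose mean is Euler's constant $\gamma_E$. By Hlawka's theorem this sum equals $V_\infty L'^d+d\,V_\infty\gamma_EL^{d-1}+o(L^{d-1})$.

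To obtain $\langle S\rangle$ we must add $\sum_x(e^{-a'_x}-e^{-a_x})$. Sites with $|\nu(x)-L|>L/2$ contribute $o(1)$. For the others, Eq.~\eqref{OZ} shows that $a_x/a'_x$ is bounded above and below, and tends to $\chi(r)$ when $x/L\to r\in\partial K_\infty$. Equation~\eqref{sumrule} thus applies with $\phi=e^{-a/\chi}-e^{-a}$, whose inner integral is $\ln\chi$. The result is
\be
\langle S_N^*(\infty)\rangle=V_\infty L^d-\frac{d(d-1)}2V_\infty L^{d-1}\ln L
+L^{d-1}\int_{\partial K_\infty}(\gamma_E+\ln\chi)\,d\Omega+o(L^{d-1}).
\label{finalmean}
\ee

The amplitudes simplify for weak evanescence, $z\to1$. Expanding $M$ to second order shows that $K_\infty$ becomes a ball. For $B$ we use $h-h^2/2\le\ln(1+h)\le h$ and
\be
\frac{\sum_wh_z(w)^2}{\sum_wh_z(w)}=\frac{1-z}{\widehat P(0;z)}\sum_n(n+1)P_n(0)z^n\to0 .
\ee
The limit holds because $P_n(0)=O(n^{-d/2})$ and, for $d=2$, $\widehat P(0;z)\to\infty$. Hence
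\be
V_\infty\sim\frac1{\Gamma(1+d/2)}\left[\frac\pi{2d(1-z)}\right]^{d/2},\qquad B(z)\sim\langle S_1^*(\infty)\rangle,\qquad z\to1.
\label{weak}
\ee
The mean territory of one walker, studied in Refs.~\cite{YAL,AYL}, thus sets the size of the fluctuations for many.

Now consider an immortal walker that, at each of $n$ time steps, is reset to the origin with probability $p\in(0,1)$ and otherwise jumps to a random neighbor. Its excursions are independent evanescent walks with $z=1-p$. If $N'$ is the binomial number of resets, the number of visited sites lies between $S^*_{N'}(\infty)$ and $S^*_{N'+1}(\infty)\le S^*_{n+1}(\infty)$. The argument around Eq.~\eqref{depoisson} uses only the concentration of $N'$ and the fourth moment bound, so it applies here too. Equations~\eqref{clt}, \eqref{finalvar}, and \eqref{finalmean} therefore hold for the resetting walker, with $N=\lfloor pn\rfloor$.

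The amplitude of the mean given in Ref.~\cite{BMM} is the value that $V_\infty$ takes if $\cosh k_i$ is replaced by $1+k_i^2/2$. It is correct as $p\to0$, and smaller than $V_\infty$ for every fixed $p$. As a check on Eq.~\eqref{finalvar}, we may formally put $d=1$ and $h_z(w)=e^{-\kappa|w|}$ with $\kappa$ small. Then $V_\infty=2/\kappa$ and $B\sim\pi^2/6\kappa$, and their product $\pi^2/3\kappa^2$ is the variance found in Ref.~\cite{BMM} for resetting Brownian motion.

\section{Approach to the final territory}
\label{approach}

Let $r\in\partial K_\infty$, with $k$ and $m$ evaluated at $u=0$. The concave function maximized in Eq.~\eqref{I} has initial slope $mT_0-s$, so $r$ belongs to $K_s$ if and only if $s\ge mT_0$. From $k\cdot r=1$ and Eq.~\eqref{lagrange},
\be
\frac1m=\frac zd\sum_ik_i\sinh k_i,\qquad\frac1d\sum_i\cosh k_i=\frac1z .
\ee
Now $y\sinh y$ is a convex function of $\cosh y$, since its derivative with respect to $\cosh y$ is $1+y\coth y$, which increases with $|y|$. By Jensen's inequality, $m$ is largest when all the $|k_i|$ are equal, that is, along the lattice diagonals. Consequently
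\be
K_s=K_\infty\quad\text{if and only if}\quad s\ge s_c\equiv\frac{T_0}{\sqrt{1-z^2}\,\arccosh(1/z)} .
\label{sc}
\ee
This threshold does not depend on $d$. For $s\ge s_c$ we have $u=0$ on the whole boundary, so the amplitude of the variance has also reached its final value. A similar mechanism produces the growing stationary core of diffusion with resetting \cite{MSS}.

If $z_u$ is finite for some $u<0$, we can also locate the time $t_{\rm last}$ at which the last new site is discovered. Fix $s>s_c$. The slope of $\nu(r;z_{-\eta})+\eta s$ at $\eta=0$ is $s-mT_0\ge s-s_c$. Hence, for some small $\eta>0$ with $z_{-\eta}<1$, this function exceeds $1+c$ throughout a thin shell around $\partial K_\infty$. If $x/L$ lies in that shell, Markov's inequality and the bound \eqref{upper} show that a given walker first reaches $x$ after time $sL$ with probability at most
\be
e^{-\eta sL}h_{z_{-\eta}}(x)\le e^{-\eta sL-\nu(x;z_{-\eta})}\le N^{-1-c}.
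\ee
The sum over $N$ walkers and $O(L^d)$ sites tends to zero. By Sec.~\ref{shape}, with probability tending to one the sites enclosed by the shell are all visited by time $sL$ and those beyond it are never visited. For $s<s_c$, the same section shows that part of the final territory is still unvisited. Therefore
\be
t_{\rm last}/\ln N\to s_c\quad\text{in probability}.
\label{last}
\ee

\subsection{Evanescence coupled to the steps}

Here $z=e^{-\lambda}$, and $T_0$ is the ordinary mean waiting time.

\subsubsection{Exponential waiting times}

For $\psi(t)=\omega e^{-\omega t}$, Eqs.~\eqref{sc} and \eqref{last} hold with
\be
s_c=\frac1{\omega\sqrt{1-e^{-2\lambda}}\,\arccosh(e^\lambda)},
\ee
which behaves as $1/(2\lambda\omega)$ for small $\lambda$.

\subsubsection{Long-tailed waiting times}

Let $\psi(t)\sim\gamma\tau^\gamma t^{-1-\gamma}/\Gamma(1-\gamma)$ with $0<\gamma<1$. Then $s_c=\infty$, and $\ln(z/z_u)\sim(\tau u)^\gamma$ for small $u$. Since the maximizer in Eq.~\eqref{I} tends to zero as $s\to\infty$, Eq.~\eqref{lagrange} gives, uniformly near $\partial K_\infty$,
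\be
I_s(r)-I_\infty(r)\sim\max_u\,[m(\tau u)^\gamma-us]=(1-\gamma)\,m^{1/(1-\gamma)}(\gamma\tau/s)^{\gamma/(1-\gamma)}.
\ee
For $r\in\partial K_\infty$, let $\rho r$ lie on $\partial K_s$. Then $1-\rho\sim I_s(r)-I_\infty(r)$ and $V_s=d^{-1}\int_{\partial K_\infty}\rho^d\,d\Omega$, so
\be
V_\infty-V_s\sim(1-\gamma)\left(\frac{\gamma\tau}s\right)^{\gamma/(1-\gamma)}\int_{\partial K_\infty}m^{1/(1-\gamma)}d\Omega,\qquad s\to\infty.
\label{longtail}
\ee

The exponent is different if $t\to\infty$ at fixed $N$. Let $F_n(x)$ be the probability that an immortal walker first reaches $x$ at step $n$. Let $\Phi_n(t)$ be the probability that $n$ waits add up to more than $t$. Then $h_z(x)-H(x,t)=\sum_ne^{-\lambda n}F_n(x)\Phi_n(t)$. For a regularly varying tail, $\Phi_n/\Phi_1\to n$ and $\Phi_n/\Phi_1\le Ce^{\lambda n/2}$ (Kesten's bound \cite{FKZ}). Since $\sum_xF_n(x)\le1$, dominated convergence gives, for all $N$ and $d$,
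\be
\langle S_N^*(\infty)\rangle-\langle S_N^*(t)\rangle\sim-\Phi_1(t)\,\partial_\lambda\langle S_N^*(\infty)\rangle,\qquad t\to\infty.
\label{fixedN}
\ee
For $N=d=1$ this is the $t^{-\gamma}$ law of Ref.~\cite{AYL}. The larger exponent in Eq.~\eqref{longtail} arises because the frontier of a large population is set by walkers that happen to avoid long waits.

\subsubsection{Ultra-slow waiting times}

Let $\psi(t)\sim\beta A/[t\ln^{\beta+1}(t/\tau)]$ with $\beta,A>0$. Again $s_c=\infty$, and now $\ln(z/z_u)\sim A\ln^{-\beta}(1/\tau u)$. The maximizer satisfies $us\le\nu(r;z_u)-\nu(r;z)\to0$, so eventually $u\le1/s$, which bounds $I_s-I_\infty$ from above. The trial value $u=1/[s\ln^{\beta+1}(s/\tau)]$ gives a matching lower bound. Thus $I_s-I_\infty\sim mA\ln^{-\beta}(s/\tau)$, and
\be
V_\infty-V_s\sim\frac A{\ln^\beta(s/\tau)}\int_{\partial K_\infty}m\,d\Omega,\qquad s\to\infty.
\label{ultraslow}
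\ee
Equation~\eqref{fixedN} also holds here, with $\Phi_1(t)\sim A\ln^{-\beta}(t/\tau)$. In this case a large population obeys the same logarithmic law as a single walker.

\subsection{Evanescence uncoupled from the steps}

Here $z_u=\widetilde\psi(u+\lambda)$ is finite for $u\ge-\lambda$. Equations~\eqref{sc} and \eqref{last} therefore hold whatever the tail of $\psi$, with $z=\widetilde\psi(\lambda)$ and the finite value $T_0=-\widetilde\psi'(\lambda)/\widetilde\psi(\lambda)$. The last walker dies at a time asymptotic to $(\ln N)/\lambda$. So $\lambda s_c$ is the fraction of the lifetime of the population during which new sites are found. For slow evanescence, Eq.~\eqref{sc} gives
\be
\lambda s_c\sim-\frac{\lambda\widetilde\psi'(\lambda)}{2[1-\widetilde\psi(\lambda)]},\qquad\lambda\to0.
\label{fraction}
\ee

\subsubsection{Exponential waiting times}

With $z=\omega/(\omega+\lambda)$ and $T_0=1/(\omega+\lambda)$ we find
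\be
s_c=\frac1{\sqrt{\lambda(\lambda+2\omega)}\,\arccosh(1+\lambda/\omega)}.
\ee
As $\lambda\to0$ we have $\lambda s_c\to1/2$, so exploration stops halfway through the life of the population.

\subsubsection{Long-tailed waiting times}

The Abelian theorem for Laplace transforms gives $1-\widetilde\psi(\lambda)\sim(\tau\lambda)^\gamma$ and $-\lambda\widetilde\psi'(\lambda)\sim\gamma(\tau\lambda)^\gamma$. Hence $\lambda s_c\to\gamma/2$.

\subsubsection{Ultra-slow waiting times}

Now $1-\widetilde\psi(\lambda)\sim A\ln^{-\beta}(1/\tau\lambda)$ and $-\lambda\widetilde\psi'(\lambda)\sim\beta A\ln^{-\beta-1}(1/\tau\lambda)$. Hence $\lambda s_c\sim\beta/[2\ln(1/\tau\lambda)]$, and exploration occupies a vanishing fraction of the lifetime.

\section{Summary and Conclusions}
\label{conclusions}

We have characterized the territory of $N\to\infty$ evanescent CTRWers on $\mathbb Z^d$, $d\ge2$, at times with $t/\ln N\to s\in(0,\infty]$. The following results hold for both couplings and for any waiting time density that allows arbitrarily short waits.
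\begin{itemize}
\item The territory, rescaled by $\ln N$, converges to the convex body $K_s$ of Eq.~\eqref{I}, and $\langle S_N^*(t)\rangle\sim V_s(\ln N)^d$.
\item The variance is given by Eq.~\eqref{variance}. For the final territory,
\[
\Var S_N^*(\infty)\sim d\,V_\infty(\ln N)^{d-1}\sum_w\ln\left[1+\frac{\widehat P(w;z)}{\widehat P(0;z)}\right],
\]
with $z=e^{-\lambda}$ (coupled) or $z=\widetilde\psi(\lambda)$ (uncoupled).
\item The standardized distribution differs from a Gaussian by an amount of exact order $(\ln N)^{-(d-1)/2}$.
\end{itemize}
The results for the final territory also hold for a resetting walker, with $z=1-p$ and $N=\lfloor pn\rfloor$.

The approach to the final territory depends on the coupling and on the waiting times as follows. In this list $N\to\infty$ is taken first, and the expressions for $t_{\rm last}$ are those for small $\lambda$.
\begin{itemize}
\item Exponential waiting times
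\begin{enumerate}
\item Coupled: $t_{\rm last}\sim(\ln N)/(2\lambda\omega)$.
\item Uncoupled: $t_{\rm last}\sim(\ln N)/(2\lambda)$.
\end{enumerate}
\item Long-tailed waiting times
\begin{enumerate}
\item Coupled: $V_\infty-V_s\propto s^{-\gamma/(1-\gamma)}$ for large $s$.
\item Uncoupled: $t_{\rm last}\sim\gamma(\ln N)/(2\lambda)$.
\end{enumerate}
\item Ultra-slow waiting times
\begin{enumerate}
\item Coupled: $V_\infty-V_s\propto\ln^{-\beta}(s/\tau)$ for large $s$.
\item Uncoupled: $t_{\rm last}\sim\beta(\ln N)/[2\lambda\ln(1/\tau\lambda)]$.
\end{enumerate}
\end{itemize}

The final territory depends on the dynamics only through $z$, so it cannot by itself reveal how death is coupled to transport. For subdiffusive walkers its growth can. On the time scale $\ln N$ the growth stops at a sharp time if death is independent of the jumps, and it continues indefinitely if death is tied to them.

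Our derivation keeps $\lambda$ fixed as $N\to\infty$, and it does not cover times much shorter than $\ln N$. The joint limit of many walkers and weak evanescence remains to be studied, as do power-law lifetimes, for which the exponential bound \eqref{both} on the correlations is lost.

\end{document}
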